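\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title{Stability of Chow's theorem and the graphs of good linear codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C60, 94B05, 51E20, 11B30}
\keywords{Grassmann graph, Chow's theorem, linear code, stability, sum-product phenomenon}

\begin{abstract}
Consider the Grassmann graph of $k$-dimensional subspaces of $\F_q^n$, where $1<k<n-1$. We prove a stable version of Chow's theorem whose constants do not depend on $n,k,q$. An injection which preserves a proportion $1-\varepsilon$ of the edges coincides with an automorphism outside a proportion $O(\varepsilon)$ of the vertices. For large $q$ nothing needs to be assumed: up to a proportion $O(q^{-c})$ of all edges, the edges preserved by an arbitrary injection lie inside a few sets on which it coincides with automorphisms. It follows that Chow's theorem holds for every subgraph of sufficiently high minimum degree. In particular, it holds over every finite field for the graph of all sufficiently long linear codes with given rate and relative distance below the Gilbert--Varshamov bound.
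\end{abstract}

\maketitle

\section{Introduction}

The linear $[n,k]_q$ codes are the vertices of a Grassmann graph, two codes being adjacent if they share a subcode of codimension one. For $1<k<n-1$ this relation determines the linear structure: by Chow's theorem \cite{Chow}, all automorphisms of the graph come from semilinear maps and dualities. Coding theory deals only with codes of good parameters, so one wants to know how much of the Grassmann graph is needed for such rigidity.

This question has been answered for non-degenerate codes. Kwiatkowski and Pankov \cite{KP} found the automorphisms of their graph. Pankov \cite{P1} proved that, unless $q=k=2$, each isomorphism of this graph to a subgraph of the Grassmann graph has a unique extension to an automorphism. The exceptional case is settled in \cite{P2}, and the Grassmann graph is reconstructed from this subgraph for $q>n-k$ in \cite{P3}. Connectedness and distances in the graphs of projective codes and of codes with bounded dual distance are studied in \cite{KPP,CGK,CG}. We know of no general extension theorem for these graphs, or for codes with prescribed minimum distance. The proof in \cite{P1} rests on an exact description of the maximal cliques, which is not available for such families.

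We show that density alone suffices. Our main theorem describes the injections which preserve only a part of the edges. It covers a proportion close to $1$ over every finite field, and any proportion above a small negative power of $q$ over large fields. From it we deduce the extension property for all subgraphs of sufficiently high minimum degree, and hence for graphs of codes up to the Gilbert--Varshamov bound.

The classical proof descends from dimension $k$ to dimension $1$, which would lose a constant at every step. Instead, we use a stable form of the Fundamental Theorem of Projective Geometry twice. The first use makes the map semilinear on many maximal cliques, and the second attaches a semilinear automorphism of the whole space to each of many vertices. The spectral gap then forces many of these automorphisms to coincide.

The closest earlier result known to us is the probabilistic Fundamental Theorem of Projective Geometry of Koll\'ar, Lieblich, Olsson and Sawin \cite[Section 2.3]{KLOS}. It concerns maps over a fixed finite field which send almost all lines to lines. Section 6 proves a variant of it by means of the linearity test of \cite{BLR}, a connection noted in \cite{KLOS}. The case of a small proportion of incidences (Section 5) needs the sum-product phenomenon. There we adapt arguments of Bourgain, Katz and Tao \cite{BKT}, Bourgain \cite{Bourgain} and Tao \cite{Tao}. The form of Theorem \ref{main-1}(ii) is modelled on the low-degree test of Raz and Safra \cite{RS}.

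\section{Results}

Let $\F=\F_q$, $V=\F^n$ and $1<k<n-1$. Write $[m]=(q^m-1)/(q-1)$. The {\it Grassmann graph} $\Gamma_k(V)$ has as vertex set the set $\cG_k(V)$ of $k$-dimensional subspaces, and $X,Y$ are adjacent if $\dim(X\cap Y)=k-1$. It is regular of degree
$$D=q[k][n-k].$$
Its automorphisms are induced by semilinear automorphisms of $V$, possibly composed with the orthocomplementation if $n=2k$ \cite{Chow}. For $\cA\subset\cG_k(V)$ we put $\mu(\cA)=|\cA|/|\cG_k(V)|$.

Let $f:\cX\to\cG_k(V)$ be an injection defined on a subset $\cX\subset\cG_k(V)$. An edge is {\it preserved} by $f$ if its ends belong to $\cX$ and have adjacent images. Denote by $\pi(f)$ the proportion of preserved edges among all edges of $\Gamma_k(V)$. For an automorphism $\Phi$ of $\Gamma_k(V)$ put
$$\cA_\Phi=\{X\in\cX: f(X)=\Phi(X)\},\qquad \alpha(f)=\max_\Phi\mu(\cA_\Phi).$$

\begin{theorem}\label{main-1}
There are absolute constants $c,C>0$ such that the following assertions hold for all $q,n,k$ and $f$ as above.
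\begin{enumerate}
\item[(i)] $1-\alpha(f)\le C(1-\pi(f))$.
\item[(ii)] There are pairwise disjoint sets $\cA_1,\dots,\cA_m\subset\cX$, $m\le q^{1/4}$, on each of which $f$ coincides with an automorphism, with the following properties. The preserved edges not lying inside one of these sets form a proportion at most $Cq^{-c}$ of all edges, and
$$\Big|\pi(f)-\sum_{i=1}^m\mu(\cA_i)^2\Big|\le Cq^{-c}.$$
In particular, $\alpha(f)\ge\pi(f)-Cq^{-c}$.
\end{enumerate}
\end{theorem}

Since $1-\pi(f)\le 2(1-\alpha(f))$, the estimate (i) is optimal up to the constant.

A subgraph $\Gamma$ of $\Gamma_k(V)$ will be called {\it rigid} if each isomorphism of $\Gamma$ to a subgraph of $\Gamma_k(V)$, induced or not, is the restriction of exactly one automorphism of $\Gamma_k(V)$.

\begin{theorem}\label{main-2}
The constants $c,C$ can be chosen so that a non-empty subgraph $\Gamma$ of $\Gamma_k(V)$ with minimum degree at least $\rho D$ is rigid in each of the following cases:
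\begin{enumerate}
\item[(a)] $\rho\ge 1-c$;
\item[(b)] $\Gamma$ is an induced subgraph and $\rho\ge Cq^{-c}$;
\item[(c)] $\rho\ge \frac12+Cq^{-c}$.
\end{enumerate}
\end{theorem}

Let $\Gamma(n,k;d,d')_q$ be the subgraph induced by the codes with minimum distance at least $d$ and dual minimum distance at least $d'$. Put
$$b(r)=\sum_{i=1}^r\binom ni(q-1)^{i-1},\qquad \theta=\frac{b(d-1)}{q^{n-k}}+\frac{b(d'-1)}{q^{k}}.$$
The inequality $\theta<1$ is the Gilbert--Varshamov condition, under which a random code has these parameters with positive probability.

\begin{cor}\label{cor}
If $\theta\le c$ or $\theta\le 1-Cq^{-c}$, then $\Gamma(n,k;d,d')_q$ is rigid.
\end{cor}

For example, the following families induce rigid graphs.
\begin{enumerate}
\item[$\bullet$] The $[n,\lfloor Rn\rfloor]_q$ codes of minimum distance at least $\delta n$, for all sufficiently large $n$. Here $q$ is arbitrary, $\delta<1-1/q$ and $0<R<1-H_q(\delta)$, where $H_q$ is the $q$-ary entropy function.
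\item[$\bullet$] The projective $[n,k]_q$ codes, if $\binom n2\le cq^{k-1}$. Indeed, $b(2)\le q\binom n2$.
\item[$\bullet$] The MDS codes, if $q>2\binom nk$, apart from finitely many triples $(n,k,q)$. Indeed, $b(n-k)\le\binom nk[n-k]$.
\end{enumerate}
For non-degenerate codes $\theta=n/q^k$. Much longer non-degenerate codes form a sparse family, and in that range the theorem of \cite{P1} does not follow from ours.

We do not compute $c$. The next two remarks show that, apart from the value of this exponent, the bounds have the right form.

\begin{rem}{\rm
The error term in Theorem \ref{main-1}(ii) cannot be less than $1/(6q)$. Let $V=W\oplus W'$ with $\dim W'=k-1$. For a $1$-dimensional $p\subset W$, the set $\cZ_p$ of all $X$ with $X\cap W=p$ is identified with ${\rm Hom}(W',W/p)$, and adjacency means that the difference has rank one. Let $f$ act on the sets $\cZ_p$ by independent random translations. These sets cover a proportion at least $1-[k-1]q^{-k}\ge 1/2$ of the vertices and induce graphs of degree $(q-1)[k-1][n-k]\ge D/(3q)$. Hence $\pi(f)\ge1/(6q)$. For a given $\Phi$, the number $\mu(\cA_\Phi)$ is at most the average of $[n-k+1]$ independent random variables in $[0,1]$ with mean at most $q^{k-n}$. There are at most $2q^{n^2+1}$ automorphisms. By Hoeffding's inequality, $\alpha(f)\to0$ in probability if $q,k$ are fixed and $n\to\infty$.
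}\end{rem}

\begin{rem}{\rm
If $n=2k+1$, the subspaces of a hyperplane $H$ induce a subgraph with $\rho\ge1/(q+1)$. The dualities of $H$ do not extend, so the bound in (b) cannot be replaced by $1/(q+1)$. In (c) the number $\frac12$ is sharp. Colour the orbits of an involutory automorphism $\Phi$ randomly with two colours and keep the monochromatic edges. For $q\to\infty$ this gives $\rho=\frac12-o(1)$ with high probability. By Lemma \ref{lemma-agree} below, the map equal to $\Phi$ on one colour and to the identity on the other does not extend.
}\end{rem}

\section{Preliminaries}

\subsection{Cliques and eigenvalues}
The facts in this subsection can be found in \cite[Section 9.3]{BCN}. The maximal cliques of $\Gamma_k(V)$ are the {\it stars} $\cS(M)=\{X:X\supset M\}$ with $\dim M=k-1$ and the {\it tops} $\cT(N)=\{X:X\subset N\}$ with $\dim N=k+1$. They have $[n-k+1]$ and $[k+1]$ elements, respectively. Two cliques of the same type share at most one vertex. If $M\subset N$, then $\cS(M)\cap\cT(N)$ has $q+1$ elements and is called a {\it line} of $\cG_k(V)$. An edge $XY$ lies in exactly two maximal cliques, $\cS(X\cap Y)$ and $\cT(X+Y)$, and their union contains all common neighbours of $X$ and $Y$.

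Two adjacent vertices have
$$\kappa D=q[k]+q[n-k]-q-1$$
common neighbours, and two non-adjacent vertices have at most $(q+1)^2\le\kappa D$. The second largest eigenvalue is
$$\lambda D=q^2[k-1][n-k-1]-1,$$
and the smallest one is $-[\min(k,n-k)]$. Since $D-\lambda D-\kappa D=(q^3-q^2)[k-1][n-k-1]+2$, we have
\begin{equation}\label{eq-const}
0<\lambda<\frac1q,\qquad\kappa<\frac2q,\qquad 1-\lambda-\kappa\ge\frac{q(q-1)}{(q+1)^2}\ge\frac29 .
\end{equation}
Let $e(\cA,\cB)$ be the proportion of ordered edges going from $\cA$ to $\cB$. The standard eigenvalue estimates give
\begin{equation}\label{eq-gap}
e(\cA,\cA)\le\mu(\cA)\big(\lambda+(1-\lambda)\mu(\cA)\big),
\end{equation}
\begin{equation}\label{eq-mix}
|e(\cA,\cB)-\mu(\cA)\mu(\cB)|\le q^{-1}\sqrt{\mu(\cA)\mu(\cB)}.
\end{equation}
By \eqref{eq-gap}, if $\cA\ne\emptyset$ and each vertex of $\cA$ has at least $\rho D$ neighbours in $\cA$, then
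\begin{equation}\label{eq-deg}
\mu(\cA)\ge(\rho-\lambda)/(1-\lambda).
\end{equation}

\subsection{Large sets}
Both parts of Theorem \ref{main-1} come from one argument, run in two asymptotic regimes. We consider sequences of fields, spaces and maps. The index is omitted and finitely many terms are disregarded. The dimensions may vary arbitrarily.
\begin{enumerate}
\item[(I)] $q\to\infty$. A proportion is {\it large} if it is at least $q^{-o(1)}$.
\item[(II)] $q$ is constant. A proportion is {\it large} if it tends to $1$.
\end{enumerate}
A subset of a finite set is {\it large} if its proportion is large. When something is asserted for all members of a family, the $o(1)$ is the same for all of them. A statement proved for all sequences holds in this uniform sense, as one sees by applying it to the worst member. In proving that an optimal proportion is large we may pass to subsequences.

The following rules will be used constantly.
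\begin{enumerate}
\item[(L1)] Let $\Omega\to\Omega'$ be a surjection with fibres of equal size. A subset of $\Omega$ is large if and only if it is large in each fibre from some large set of fibres. In particular, images and preimages of large sets are large.
\item[(L2)] Take a large set of edges in a biregular bipartite graph and fix $r$. The walks of length $r$ formed by these edges are a large set of walks. The same holds for $r$-tuples of edges with a common end in a given part.
\item[(L3)] Let $\Omega_0\subset\Omega$ have proportion $1-O(q^{-1/2})$ in regime (I), or proportion bounded away from zero in regime (II). Then each large subset of $\Omega$ meets $\Omega_0$ in a large subset of $\Omega_0$. This allows us to discard degenerate configurations.
\item[(L4)] In regime (I), one of any $q^{o(1)}$ parts of a large set is large. A family of large subsets whose pairwise intersections have proportion $O(q^{-1/2})$ has at most $q^{o(1)}$ members.
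\end{enumerate}
Rule (L1) is Markov's inequality and (L3) is clear. In regime (II), rule (L2) is the union bound. In regime (I), let the edges have proportion $\delta$, and repeatedly delete vertices retaining less than $\delta/3$ of their degree in the whole graph. A third of the chosen edges survive, and the configurations can be counted greedily. For the second part of (L4), apply inclusion-exclusion to $\lceil2/\delta\rceil$ sets of proportion at least $\delta$.

An equivariant map onto a single orbit of the general linear group has fibres of equal size. This is how (L1) applies to configurations of subspaces.

\subsection{Sumsets}
For finite non-empty subsets of an abelian group we use the following results; see \cite[Chapters 2 and 6]{TV} and \cite{Ruzsa}.
\begin{enumerate}
\item[(S1)] $|A-B|\,|A|\le|A+A|\,|A+B|$. Also, $B$ is covered by at most $|A+B|/|A|$ translates of $A-A$.
\item[(S2)] If $|A+B_i|\le K|A|$ for $i=1,\dots,r$, then $|B_1+\dots+B_r|\le K^r|A|$.
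\item[(S3)] (Balog--Szemer\'edi--Gowers.) Suppose that $|A|,|B|\le L$, and that at least $L^2/K$ pairs from $A\times B$ have their sums in a set of size at most $KL$, where $K\ge2$. Then there are $A'\subset A$ and $B'\subset B$ of size at least $K^{-O(1)}L$ with $|A'+B'|\le K^{O(1)}L$.
\end{enumerate}
In regime (I) we write $A\approx B$ if $|A+B|\le q^{o(1)}\min(|A|,|B|)$. This relation is symmetric, and it is transitive by (S2). Thus $A\approx B$ implies $A\approx A$, and then $A\approx -B$ by (S1). If $A\approx A$, then $A'\approx A$ for every large $A'\subset A$.

\section{General lemmas}

\begin{lemma}\label{lemma-agree}
Let $\Phi$ be an automorphism and $\cB=\cX\setminus\cA_\Phi$. Each vertex of $\cB$ is joined to $\cA_\Phi$ by at most $\kappa D$ preserved edges. If every vertex of $\cX$ lies on at least $\rho D$ preserved edges, then $\cB$ is empty or $\mu(\cB)\ge\rho-\kappa-\lambda$. In particular, two distinct automorphisms agree on a set of measure at most $\kappa+\lambda$.
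\end{lemma}

\begin{proof}
If $X\in\cB$, $Y\in\cA_\Phi$ and the edge $XY$ is preserved, then $Y$ is a common neighbour of the distinct vertices $X$ and $\Phi^{-1}f(X)$. The second assertion follows from \eqref{eq-deg}. For the third, let $f$ be an automorphism and $\rho=1$.
\end{proof}

\begin{lemma}\label{lemma-label}
If a function on a set of vertices takes equal values at the ends of each edge from a large set of edges, then it is constant on a large set of vertices.
\end{lemma}

\begin{proof}
Let $\cA_i$ be the level sets. By \eqref{eq-gap}, $\sum e(\cA_i,\cA_i)\le\lambda+(1-\lambda)\max\mu(\cA_i)$, and $\lambda<1/q$.
\end{proof}

\begin{lemma}\label{lemma-three}
Suppose that three distinct vertices do not lie on a line of $\cG_k(V)$ and have more than $3q+1$ common neighbours. Then some maximal clique contains them and all their common neighbours.
\end{lemma}

\begin{proof}
Denote the vertices by $X_1,X_2,X_3$. Suppose that $X_1,X_2$ are not adjacent. Their common neighbours are the subspaces $U_1+U_2$, where $U_i$ is a hyperplane of $X_i$ containing $X_1\cap X_2$. They are divided into $q+1$ lines according to $U_1$. If $X_3$ has two neighbours on such a line, then $X_3\supset U_1$ or $X_3\subset U_1+X_2$. Each alternative holds for at most one $U_1$, since otherwise $X_3=X_1$ or $X_3=X_2$. So there are at most $2(q+1)+q-1$ common neighbours, a contradiction.

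Hence the three vertices are mutually adjacent. By duality we can assume that they lie in a star. A common neighbour outside this star would be contained in $(X_1+X_2)\cap(X_1+X_3)=X_1$, which is impossible.
\end{proof}

\begin{lemma}\label{lemma-clique}
Let $\cK$ be a star or a top, and let $E$ be a large set of edges of $\cK$ preserved by $f$. Then $f$ sends a large subset of $E$ into one maximal clique.
\end{lemma}

\begin{proof}
If $|\cK|$ is bounded, then we are in regime (II), $E$ contains all edges of $\cK$, and the claim is clear. Let $|\cK|\to\infty$. By (L2) and (L1), there is a large set of triples $(X_1,X_2,X_3)$ each of which has a large set of common neighbours $Z$ in the graph $E$. The triples with a repetition or with collinear images have proportion $O(q/|\cK|)$. Since $|\cK|>q^2$, we can discard them. By Lemma \ref{lemma-three}, each remaining triple is mapped into a maximal clique together with all its $Z$. This settles regime (II).

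In regime (I), fix $X_2,X_3$ for which a large set of $X_1$ remains. Only two maximal cliques contain $f(X_2)$ and $f(X_3)$. One of them receives a large set of the edges $X_1Z$.
\end{proof}

The {\it points}, {\it lines} and {\it planes} of a vector space are its subspaces of dimension $1$, $2$ and $3$. A {\it flag} of the space is an incident point-line pair. We write $P\sim P'$ if the semilinear maps $P,P'$ are proportional.

\begin{lemma}\label{lemma-unique}
Let $P,P':U\to U'$ be semilinear injections, $\dim U\ge2$. If $P(p)=P'(p)$ for a proportion greater than $(\sqrt q+1)/(q+1)$ of the points $p$, then $P\sim P'$. In particular, $P\sim P'$ if they agree on a large set of points, or on a large subset of the set of points outside a hyperplane.
\end{lemma}

\begin{proof}
The points of agreement span $U$. So $P$ and $P'$ have the same image, and $P^{-1}P'$ is a semilinear automorphism of $U$. Let $\sigma$ be its field automorphism. Some line contains more than $\sqrt q+1$ fixed points. Take three of them as $0,1,\infty$. Then the map acts on this line as $\sigma$, so $\sigma$ fixes more than $\sqrt q$ elements and is trivial. A non-scalar linear map of an $m$-dimensional space fixes at most $[m-1]+1\le 2[m]/(q+1)$ points. Hence $P^{-1}P'$ is scalar.

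The last assertion needs an argument only in regime (II). There, for almost every line not contained in the hyperplane, the maps agree at all its $q$ points outside the hyperplane. They then agree at its remaining point as well. So they agree at almost all points of the hyperplane too.
\end{proof}

The next two lemmas belong to regime (I). The first goes back to \cite{BKT}. Let $A$ be a finite subset of a module over a commutative ring, with $A\approx A$. A scalar $r$ is {\it tame} for $A$ if $|A+rA|\le q^{o(1)}|A|$. By the Cauchy--Schwarz inequality, for tame $r$ the equation
\begin{equation}\label{eq-energy}
r(a_1-a_2)=a_3-a_4,\qquad a_i\in A,
\end{equation}
has at least $|A|^4/|A+rA|\ge q^{-o(1)}|A|^3$ solutions.

\begin{lemma}\label{lemma-tame}
If $r,s$ are tame, then so are $-r$, $r+s$, $rs$, and $r^{-1}$ when it exists.
\end{lemma}

\begin{proof}
For $-r$ use (S1) and for $r+s$ use (S2). By (S1), $rsA$ is covered by $q^{o(1)}$ translates of $rA-rA$, and (S2) bounds $|A+rA-rA|$. Finally, $|A+r^{-1}A|=|rA+A|$.
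\end{proof}

\begin{lemma}\label{lemma-subspace}
Let $A$ be a finite subset of a vector space over $\F$ for which all scalars are tame. Then there is a subspace $Z$ with $|Z|\le q^{o(1)}|A|$ such that some coset of $Z$ contains a large subset of $A$.
\end{lemma}

\begin{proof}
Let $K=q^{o(1)}$ satisfy $|A+tA|\le K|A|$ for all $t\in\F$. Put
$$E_v=\{t\in\F:tv\in A-A\},\qquad Z=\{v:|E_v|\ge q^{2/3}\}.$$
Let $v\in Z$ and $E=E_v$. The equation $e_1-e_2=t(e_3-e_4)$ with $t\ne0$ and $e_i\in E$ has at most $(q-1)|E|^2+|E|^4$ solutions. By the Cauchy--Schwarz inequality, some $t$ satisfies
$$|E+tE|\ge\big(|E|^{-2}+(q-1)^{-1}\big)^{-1}>q/2.$$
Then $\F=E+tE+E+tE$, so $\F v$ lies in a sum of eight dilates of $A$. By (S2),
$$|A+\F v|\le K^9|A|,\qquad |A+\F v+\F v'|\le K^{17}|A|\qquad(v,v'\in Z).$$
Conversely, if $w\ne0$ and $|A+\F w|\le q^{1/3}|A|$, then some coset of $\F w$ contains at least $q^{2/3}$ elements of $A$, so $w\in Z$. Therefore $Z$ is a subspace.

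For non-zero $v\in Z$, the set $A$ meets at most $K^9|A|/q$ cosets of $\F v$. Hence at least $q|A|/(2K^9)$ ordered pairs of distinct elements of $A$ have their difference in $\F v$. Summing over the points of $Z$, we get $|Z|\le2K^9|A|+1$.

For given $r,a_1,a_2$, the equation \eqref{eq-energy} has at most $|A|$ solutions. Summing over $r\in\F$ gives
$$\sum_{a_1,a_2\in A}|E_{a_1-a_2}|\ge q^{1-o(1)}|A|^2.$$
The pairs with $a_1-a_2\notin Z$ contribute at most $q^{2/3}|A|^2$. So a large set of pairs has $a_1-a_2\in Z$, and it remains to fix $a_2$.
\end{proof}

Our theorems will follow from the second of the next two propositions. Both hold in both regimes.

\begin{prop}\label{prop-proj}
Let $U,U'$ be finite-dimensional spaces over $\F$, $\dim U\ge3$. Let $F$ be an injection from a set of points of $U$ to the points of $U'$, and let $G$ be a map from a set of lines of $U$ to the lines of $U'$. Suppose that $F(p)\subset G(\ell)$ for all $(p,\ell)$ from a large set $\cI$ of flags. Then there is a semilinear injection $P:U\to U'$ such that $P(p)=F(p)$ and $P(\ell)=G(\ell)$ for all $(p,\ell)$ from a large subset of $\cI$.
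\end{prop}

\begin{prop}\label{prop-key}
If $\pi(f)$ is large, then $\alpha(f)$ is large.
\end{prop}

To prove Proposition \ref{prop-proj}, {\it it suffices to find a semilinear map $P$ with $P(p)=F(p)$ on a large set of points.} Indeed, by (L1) we may first restrict $F$ to those points at which a large set of flags belongs to $\cI$. The flags of $\cI$ at the points of agreement then form a large set. Discard the lines carrying only one such flag. On the remaining lines, $P(\ell)=G(\ell)$. Finally, $P$ is injective. Otherwise each line through a point of its kernel would contain at most one point of agreement, and these points would have proportion less than $1/q$.

\section{Proof of Proposition \ref{prop-proj}. The case $q\to\infty$}

\begin{lemma}\label{lemma-plane}
The statement holds if $\dim U=3$.
\end{lemma}

\begin{proof}
(1) {\it Coordinates.} By (L1) we can assume that each line occurring in $\cI$ carries a large set of flags from $\cI$. Lines with the same image under $G$ give large subsets of this image which pairwise share at most one point. By (L4), the fibres of $G$ have $q^{o(1)}$ elements. Keeping one line in each fibre, we can assume that $G$ is injective.

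Fix a line $\ell_0$. Say that a point $p\not\subset\ell_0$ is {\it joined} to a point $o\subset\ell_0$ if the flags $(o,\ell_0)$, $(o,o+p)$ and $(p,o+p)$ belong to $\cI$. In this case $F(p)\not\subset G(\ell_0)$, since $F$ and $G$ are injective. By (L2) for walks of length three, $\ell_0$ can be chosen so that a large set of pairs is joined. By (L2) and (L1) again, there are distinct $o_1,o_2\subset\ell_0$ and a large set $\Sigma$ of points, each of which is joined to $o_1$, to $o_2$, and to a large set of other points of $\ell_0$.

Take affine coordinates $(x,y)$ with $\ell_0$ at infinity, in which the lines through $o_1$ and $o_2$ are $x={\rm const}$ and $y={\rm const}$. For $p=(x,y)\in\Sigma$, the plane
$$G(\ell_0)+F(p)=G(\ell_0)+G(o_1+p)=G(\ell_0)+G(o_2+p)$$
depends only on $x$, and also only on $y$. Divide $\Sigma$ into parts $\Sigma_i$ according to this plane. Then $\Sigma_i\subset I_i\times J_i$, where the sets $I_i\subset\F$ are disjoint and so are the $J_i$. Hence
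$$|\Sigma|\le\max_i|\Sigma_i|^{1/2}\sum_i(|I_i||J_i|)^{1/2}\le q\max_i|\Sigma_i|^{1/2}.$$
So one part is large, and we replace $\Sigma$ by it. By (L1), we can also assume that every $x$ occurring in $\Sigma$ occurs with a large set of $y$.

In the image plane choose affine coordinates adapted in the same way to $F(o_1)$ and $F(o_2)$. Then
$$F(x,y)=(\varphi(x),\psi(y))\qquad\text{on }\Sigma,$$
where $\varphi$ and $\psi$ are injective because $G$ is. The point at infinity of slope $m\ne0$, if it is joined to a point of $\Sigma$, goes to a point of slope $\gamma(m)\ne0$, and $\gamma$ is injective. For the points $(x,y)\in\Sigma$ joined to it,
\begin{equation}\label{eq-slope}
\psi(y)-\gamma(m)\varphi(x)\quad\text{depends only on $m$ and $y-mx$.}
\end{equation}

(2) {\it Tame multipliers.} Consider the ring $R=\F\times\F$. Let $A,B\subset R$ be the graphs of $\varphi,\psi$, and put $\bar m=(m,\gamma(m))$. Each $\bar m$ is invertible. So is the difference of two distinct $\bar m$, and the difference of two distinct elements of $A$.

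By \eqref{eq-slope}, for each $m$ from a large set there is a large set of pairs $(a,b)\in A\times B$ on which $b-\bar ma$ takes at most $q$ values. By (S3), there are large $A_m\subset A$ and $B_m\subset B$ with $\bar mA_m\approx B_m$. Apply (L2) to the incidences between the elements of $A\times B$ and the sets $A_m\times B_m$. We find $m_0$ such that $A_m\cap A_{m_0}$ and $B_m\cap B_{m_0}$ are large for a large set of $m$. For these $m$ and $A_0=A_{m_0}$,
$$\bar mA_0\approx\bar mA_m\approx B_m\approx B_{m_0}\approx\bar m_0A_0.$$
Thus the elements $\bar m/\bar m_0$ form a set $\Lambda$ of at least $q^{1-o(1)}$ scalars which are tame for $A_0$.

(3) {\it The field automorphism.} Any family of scalars tame for $A_0$ has at most $q^{1+o(1)}$ members. Indeed, for each member the equation \eqref{eq-energy} has $q^{3-o(1)}$ solutions in $A_0$. At most $q^2$ of them have $a_1=a_2$, and each of the others determines $r$.

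Put
$$T=\Big\{\frac{r_1-r_2}{r_3-r_4}:r_i\in\Lambda,\ r_3\ne r_4\Big\}.$$
Let $r$ be the sum, difference or product of two elements of $T$. By Lemma \ref{lemma-tame}, $T$ and $\Lambda+r\Lambda$ consist of tame scalars. So $|\Lambda+r\Lambda|<|\Lambda|^2$, and a coincidence of two sums shows that $r\in T$. Therefore $T$ is a proper subring of $R$.

Both projections of $T$ are subfields of $\F$ with at least $|\Lambda|>\sqrt q$ elements, so both equal $\F$. If $T$ contained a non-zero element with a zero coordinate, it would contain a factor of $R$ and coincide with $R$. Hence $T$ is the graph of an automorphism $\sigma$ of $\F$.

(4) {\it The semilinear map.} Apply Lemma \ref{lemma-subspace} to $A_0$, regarding $R$ as a $2$-dimensional space over $T\cong\F$. The resulting subspace is $1$-dimensional and is spanned by a difference of two elements of $A_0$. This means that
$$\varphi(x)=u\sigma(x)+u',\qquad u\ne0,$$
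for a large set of $x$. The points of $\Sigma$ with these $x$ form a large set. Fix a slope $m$ to which a large set of them is joined.

By (L1), these points form a large subset on each line from a large set of lines of slope $m$. On such a subset, \eqref{eq-slope} shows that $\psi(y)-w\sigma(y)$ is constant, where $w=\gamma(m)u/\sigma(m)$. The function $\psi-w\sigma$ has only $q^{o(1)}$ large level sets. So for some $w'$ we have
$$F(x,y)=(u\sigma(x)+u',\,w\sigma(y)+w')$$
on a large set of points. This map is induced by a semilinear injection.
\end{proof}

Now let $\dim U\ge4$. By (L1) and Lemma \ref{lemma-plane}, for each $\Pi$ from a large set of planes there is a semilinear injection $P_\Pi:\Pi\to U'$ which agrees with $F$ on a large set of points of $\Pi$. The field has at most $\log_2q$ automorphisms, so we can assume that all $P_\Pi$ are $\sigma$-linear with the same $\sigma$.

By (L1), there is a large set of triples $o\subset\ell\subset\Pi$ such that $P_\Pi$ agrees with $F$ at the point $o$ and on a large subset of the line $\ell$. By Lemma \ref{lemma-unique} and (L4), for a given $\ell$ these triples yield only $q^{o(1)}$ non-proportional maps $P_\Pi|_\ell$. Let $P_\ell$ be the most frequent one, and keep the triples with $P_\Pi|_\ell\sim P_\ell$.

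Fix $o=\F e$ for which a large set of pairs $(\ell,\Pi)$ remains. Normalize the maps occurring in these pairs so that they all send $e$ to the same vector of $F(o)$. Then $P_\Pi|_\ell=P_\ell$. Define
$$L(v)=P_\ell(v)$$
whenever $\ell$ is one of these lines, $v\in\ell\setminus o$ and $F(\F v)=P_\ell(\F v)$. For each $\Pi$ from a large set of planes through $o$, the maps $L$ and $P_\Pi$ coincide on the vectors of a large set of points of $\Pi$.

By (L2) and (L3), such a set contains $q^{5-o(1)}$ triples of distinct points on lines not passing through $o$. These give $q^{6-o(1)}$ pairs $(u,v)$ such that
$$L(u+v)=L(u)+L(v),\qquad \Pi=\F e+\F u+\F v.$$
There are at least $q^{2(\dim U-3)}$ planes through $o$. So $L$ is additive on at least $q^{-o(1)}|U|^2$ pairs.

Make $U\times U'$ a vector space by $t(u,u')=(tu,\sigma(t)u')$. The graph $S$ of $L$ is invariant under non-zero scalars, and $|S|\le|U|$. By (S3), there is $A\subset S$ with $A\approx A$ and $|A|\ge q^{-o(1)}|U|$. The sets $tA$, $t\ne0$, are large subsets of $S$. By (L2), there is $t_0$ such that $tA\cap t_0A$ is large for a large set of $t$. The corresponding ratios $t/t_0$ form a set $\Lambda\subset\F$ of tame scalars with $|\Lambda|^2>q$. For each $r\in\F$ two of the sums in $\Lambda+r\Lambda$ coincide, so $r$ is a quotient of differences of elements of $\Lambda$. By Lemma \ref{lemma-tame}, all scalars are tame.

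Lemma \ref{lemma-subspace} now gives a subspace $Z$ with $|Z|<q|U|$, some coset of which contains $q^{-o(1)}|U|$ elements of $S$. The projection of this coset to $U$ is large, so $Z$ projects onto $U$. Hence $Z$ is the graph of a $\sigma$-linear map $P:U\to U'$, and $L-P$ is constant on a large subset of $U$. This subset contains two distinct proportional vectors. Since $L$ and $P$ are $\sigma$-homogeneous, the constant is zero. Thus $P$ agrees with $F$ on a large set of points. \qed

\section{Proof of Proposition \ref{prop-proj}. The case of constant $q$}

If $\dim U$ is bounded, then $\cI$ eventually contains all flags. So $F$ maps lines onto lines and is a collineation onto a subspace. The Fundamental Theorem of Projective Geometry applies.

Let $\dim U\to\infty$. Call a plane {\it good} if all its flags belong to $\cI$. Almost all planes are good. As above, on a good plane $\Pi$ the map $F$ is induced by a semilinear injection $P_\Pi$. Fix a point $o=\F e$ such that almost all planes through $o$ are good. Normalize the corresponding $P_\Pi$ so that they all send $e$ to the same vector. By Lemma \ref{lemma-unique}, two of these maps coincide on any common line. So there is a map $L:U\to U'$ equal to $P_\Pi$ on $\Pi\setminus o$ for every good $\Pi\supset o$.

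For almost all pairs $(u,v)$ the vectors $e,u,v$ span a good plane. For such a pair, $L(u+v)=L(u)+L(v)$, and $L$ is homogeneous on $\F u$ and $\F v$ with respect to the same field automorphism. Fixing a suitable $v$, we obtain one automorphism $\sigma$ such that $L(tu)=\sigma(t)L(u)$ for almost all $u$ and all $t$.

By \cite{BLR}, a map between finite abelian groups which is additive on a proportion $1-\varepsilon$ of pairs coincides with a homomorphism outside a proportion $O(\varepsilon)$ of elements. Let $P$ be such a homomorphism for $L$. For each $t$, the equality $P(tu)=\sigma(t)P(u)$ defines a subgroup containing almost all $u$, so it holds identically. Thus $P$ is semilinear and agrees with $F$ at almost all points. \qed

\section{Proof of Proposition \ref{prop-key}}

Passing to the dual space if necessary, we assume that $2k\le n$. If $n$ is bounded in regime (II), then eventually all edges are preserved and $f$ is an automorphism. So in this regime we assume that $n\to\infty$.

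In this section $M$ denotes a $(k-1)$-dimensional subspace, $X,Y,Z$ denote $k$-dimensional subspaces, and $N,N'$ denote $(k+1)$-dimensional subspaces. A {\it chain} is a triple $M\subset X\subset N$.

\begin{lemma}\label{lemma-gh}
After composing $f$ with the orthocomplementation if necessary, there are a large set of chains, a map $g$ and an injective map $h$, both preserving dimension, such that
$$g(M)\subset f(X)\subset h(N)$$
for all chains of this set.
\end{lemma}

\begin{proof}
Put $s=[n-k+1]$ and $t=[k+1]$, so that $s\ge t$. The edges are partitioned by the stars, and also by the tops. Apply Lemma \ref{lemma-clique} to the stars in which the preserved edges are large, and then to the tops in which the surviving edges are large. We obtain a large set of edges $XY$ and maximal cliques $\cC(M)$, $\cC(N)$ such that
$$f(X),f(Y)\in\cC(X\cap Y)\cap\cC(X+Y).$$
Moreover, for some large $\delta$, at least $\delta s$ vertices of $\cS(M)$ are mapped into $\cC(M)$ and at least $\delta t$ vertices of $\cT(N)$ are mapped into $\cC(N)$, whenever these cliques are defined. The chains $(X\cap Y,X,X+Y)$ arising from these edges form a large set.

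Fix $M\subset X$, and suppose that $\cC(N)=\cC(M)$ for $r$ of the $[n-k]$ subspaces $N\supset X$. The corresponding sets $\cT(N)\setminus\cS(M)$ are disjoint, and each has at least $\delta t-q-1$ vertices mapped into $\cC(M)$. Since $f$ is injective and $|\cC(M)|\le s\le(q+1)[n-k]$,
$$\frac r{[n-k]}\le\frac{(1-\delta)(q+1)}{\delta t-q-1}.$$
As $t\ge q^2+q+1$, the right side is at most $q^{-1+o(1)}$ in regime (I) and tends to zero in regime (II). We discard these chains. For each remaining chain, $\cC(M)$ and $\cC(N)$ are distinct and share two vertices. So one of them is a star and the other is a top.

If $2k<n$, then $t<s/q<\delta s$ and $\cC(M)$ is a star. Let $n=2k$. In regime (I), the type of $\cC(M)$ is the same for a large set of chains by (L4). In regime (II), for almost every $X$ there is $N\supset X$ forming one of our chains with almost all $M\subset X$. These $M$ give cliques $\cC(M)$ of one type $\tau(X)$. For almost all edges $XY$, both $\tau(X)$ and $\tau(Y)$ are the type of $\cC(X\cap Y)$. By Lemma \ref{lemma-label}, $\tau$ is constant on almost all vertices. The orthocomplementation exchanges the two types. So in all cases we can assume that
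$$\cC(M)=\cS(g(M)),\qquad\cC(N)=\cT(h(N)).$$

Subspaces $N$ with the same $h(N)$ give large subsets of one top which pairwise share at most one vertex. In regime (II) this forces $h$ to be injective. In regime (I) the fibres of $h$ have $q^{o(1)}$ elements by (L4), and in each fibre we keep the $N$ occurring in the most chains.
\end{proof}

\begin{lemma}\label{lemma-local}
There are a large set $\cJ$ of incident pairs $(X,N)$ and semilinear isomorphisms $P_X:X\to f(X)$ and $P_N:N\to h(N)$ such that $P_N|_X\sim P_X$ for all $(X,N)\in\cJ$.
\end{lemma}

\begin{proof}
The pairs $M\subset X$ inside a given $N$ are the flags of the dual space $N^*$, whose dimension is $k+1\ge3$. For a large set of $N$, the chains of Lemma \ref{lemma-gh} give a large set of such flags. Apply Proposition \ref{prop-proj} to $N^*$ and $h(N)^*$, with $F=f$ and $G=g$. Passing to the contragredient map, we get $P_N:N\to h(N)$ such that
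$$P_N(X)=f(X),\qquad P_N(M)=g(M)$$
for a large set of chains $(M,X,N)$.

By (L2) and (L1), for each $X$ from a large set there is $N'\supset X$ with the following property. For each $N$ from a large set of subspaces containing $X$, these equalities hold both for $(M,X,N)$ and for $(M,X,N')$, for a large set of $M\subset X$. Put $P_X=P_{N'}|_X$. Then $P_N|_X$ and $P_X$ map $X$ onto $f(X)$ and agree on a large set of hyperplanes of $X$. By Lemma \ref{lemma-unique} for the dual spaces, they are proportional.
\end{proof}

\begin{lemma}\label{lemma-global}
There are a large subset $\cJ'\subset\cJ$ and semilinear automorphisms $\Phi_X$ of $V$ such that $\Phi_X|_N\sim P_N$ for all $(X,N)\in\cJ'$.
\end{lemma}

\begin{proof}
For each point $p\not\subset X$ with $(X,X+p)\in\cJ$, put
$$F_X(p)=P_{X+p}(p).$$
The map $F_X$ is injective. Indeed, $F_X(p)$ determines $h(X+p)=f(X)+F_X(p)$, hence $X+p$, and hence $p$.

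Consider the walks $X\subset N\supset Z\subset N'$ with $Z\ne X$ and $N'\ne N$. They form a single orbit of ${\rm GL}(V)$. By (L2) and (L3), for a large set of them all three incident pairs belong to $\cJ$.

Consider also the tuples $(X,M,p,\ell)$, where $M\subset X$ and $(p,\ell)$ is a flag of $V$ with $\ell\cap X=0$. Each tuple gives the walk
$$X\subset X+p\supset M+p\subset M+\ell.$$
By (L1), for a large set of tuples this walk lies in $\cJ$. For such a tuple,
$$F_X(p)=P_{X+p}(p)=P_{M+p}(p)=P_{M+\ell}(p)\subset P_{M+\ell}(\ell).$$
The lines meeting $X$ have proportion at most $(q+1)q^{k-n}$, which tends to zero in both regimes. Therefore, for each $X$ from a large set we can fix $M$ so that $F_X$ and $G(\ell)=P_{M+\ell}(\ell)$ satisfy the assumptions of Proposition \ref{prop-proj}.

We obtain a semilinear automorphism $\Phi_X$ of $V$ which agrees with $F_X$ on a large set of points. By (L1), for a large set of $N\supset X$ it agrees with $P_N$ on a large subset of the points of $N$ outside $X$. Lemma \ref{lemma-unique} gives $\Phi_X|_N\sim P_N$.
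\end{proof}

By (L2) and (L3), there is a large set of ordered edges $(X,Z)$ such that both $(X,X+Z)$ and $(Z,X+Z)$ belong to $\cJ'$. For such an edge,
$$\Phi_X(X)=f(X),\qquad \Phi_X|_Z\sim P_Z.$$
Apply (L2) to pairs of these edges which have the same end $Z$ and lie in the same star. By (L3) and (L1), we get a large set of edges $XY$ such that
$$\Phi_X|_Z\sim P_Z\sim\Phi_Y|_Z$$
for a large set of $Z\in\cS(X\cap Y)\setminus\{X,Y\}$.

The elements of $\cS(X\cap Y)\setminus\{X,Y\}$ divide the points outside $X\cup Y$ into equal parts. The points in $X\cup Y$ have proportion at most $2q^{k-n}\to0$. So $\Phi_X$ and $\Phi_Y$ agree on a large set of points, and $\Phi_X\sim\Phi_Y$ by Lemma \ref{lemma-unique}.

By Lemma \ref{lemma-label}, the maps $\Phi_X$ are proportional to one map $\Phi$ for a large set of the vertices $X$ occurring in $\cJ'$. On this set, $f(X)=\Phi_X(X)=\Phi(X)$. \qed

\section{Proofs of Theorems \ref{main-1} and \ref{main-2}}

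Our statements remain true if $c$ is decreased or $C$ is increased, so we may adjust these constants as we proceed. By Proposition \ref{prop-key} in regime (I), there are absolute constants $\eta\in(0,1/4)$ and $q_0$ such that
\begin{equation}\label{eq-weak}
q\ge q_0\ \text{ and }\ \pi(f)\ge q^{-\eta}\quad\Longrightarrow\quad\alpha(f)\ge q^{-1/4}.
\end{equation}
Otherwise there would be a sequence with $q\to\infty$ in which $\pi(f)$ is large and $\alpha(f)$ is not.

\begin{proof}[Proof of Theorem \ref{main-1}]
(ii). For $q<q_0$ the statement is trivial if $C$ is sufficiently large. Let $q\ge q_0$. As long as the current restriction of $f$ preserves a proportion at least $q^{-\eta}$ of all edges, use \eqref{eq-weak} to choose an automorphism $\Phi_i$ agreeing with it on a set of measure at least $q^{-1/4}$. Let $\cA_i$ be the full set of agreement in the current domain, and remove $\cA_i$ from the domain. The process stops after $m\le q^{1/4}$ steps.

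A preserved edge which is not inside one of the $\cA_i$ either lies in the final domain or joins some $\cA_i$ to a vertex remaining after the $i$-th step. By Lemma \ref{lemma-agree}, such edges have proportion at most
$$q^{-\eta}+2\kappa m\le q^{-\eta}+4q^{-3/4}.$$
All edges inside $\cA_i$ are preserved, and $|e(\cA_i,\cA_i)-\mu(\cA_i)^2|\le\mu(\cA_i)/q$ by \eqref{eq-mix}. Finally, $\sum\mu(\cA_i)^2\le\alpha(f)$.

(i). There is an absolute constant $\varepsilon>0$ such that $\pi(f)\ge1-\varepsilon$ implies $\alpha(f)\ge8/9$. For all sufficiently large $q$ this follows from (ii). For each of the finitely many other $q$ it follows from Proposition \ref{prop-key} in regime (II).

If $\pi(f)<1-\varepsilon$, then (i) holds with $C\ge1/\varepsilon$. Otherwise choose $\Phi$ with $\mu(\cA_\Phi)=\alpha(f)$ and put $\beta=1-\alpha(f)\le1/9$. By \eqref{eq-gap}, the ordered edges going to $\cA_\Phi$ from its complement have proportion at least $(1-\lambda)\beta(1-\beta)$. By Lemma \ref{lemma-agree}, the preserved ones have proportion at most $\kappa\beta$. Using \eqref{eq-const}, we obtain
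$$1-\pi(f)\ge2\beta(1-\lambda-\kappa-\beta)\ge\frac{2\beta}9.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
Let $\cX$ be the vertex set of $\Gamma$, and let $f$ be an isomorphism of $\Gamma$ to a subgraph of $\Gamma_k(V)$. By \eqref{eq-deg},
$$\mu(\cX)\ge\max\{2\rho-1,\ \rho-1/q\},\qquad\pi(f)\ge\rho\,\mu(\cX).$$
Choose $\Phi$ such that $\cA=\cA_\Phi$ has measure $\alpha(f)$. Suppose that $\cB=\cX\setminus\cA$ is not empty. Then $\mu(\cB)\ge\rho-\kappa-\lambda$ by Lemma \ref{lemma-agree}.

(a). We have $\pi(f)\ge1-3c$. By Theorem \ref{main-1}(i), $\mu(\cB)=O(c)$ with an absolute constant. On the other hand, $\mu(\cB)\ge2/9-c$ by \eqref{eq-const}. This is a contradiction if $c$ is small.

In the cases (b) and (c) we take $c\le\eta/3$. Increasing $C$, we can assume that $q$ is as large as we wish. Then $\pi(f)\ge q^{-\eta}$, so $\mu(\cA)\ge q^{-1/4}$ by \eqref{eq-weak}. Also, $\mu(\cB)\ge\rho-3/q\ge q^{-1/4}$.

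(b). All edges between $\cA$ and $\cB$ are preserved, so $e(\cB,\cA)\le\kappa<2/q$ by Lemma \ref{lemma-agree}. But $e(\cB,\cA)\ge q^{-1/2}-q^{-1}$ by \eqref{eq-mix}, a contradiction.

(c). Count the edges of $\Gamma$ starting in $\cA$. Lemma \ref{lemma-agree} and \eqref{eq-mix} give
$$\rho\,\mu(\cA)\le e(\cA,\cA)+\kappa\le\mu(\cA)^2+3/q.$$
Hence $\mu(\cA)\ge\rho-3q^{-3/4}>1/2$. Since also $\mu(\cB)\ge\rho-3/q>1/2$, we get a contradiction.

So $f$ is the restriction of $\Phi$. In all three cases $\mu(\cX)>\min\{7/9,3/q\}\ge\kappa+\lambda$, and the extension is unique by Lemma \ref{lemma-agree}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A code belongs to the graph if and only if it contains none of the $b(d-1)$ points of weight less than $d$ and lies in none of the $b(d'-1)$ hyperplanes defined by functionals of weight less than $d'$. A random code contains a given point with probability less than $q^{k-n}$ and lies in a given hyperplane with probability less than $q^{-k}$. Since $\theta<1$, the graph is not empty.

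Let $X$ be one of its vertices. A given point outside $X$ lies in exactly $[k]\le q^{k-n}D$ neighbours of $X$. A given hyperplane not containing $X$ contains exactly $[n-k]\le q^{-k}D$ neighbours of $X$. So the minimum degree is at least $(1-\theta)D$, and case (a) or (b) of Theorem \ref{main-2} applies.
\end{proof}

\end{document}
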